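\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}
\title{The range of Weyl theory\\ for Jacobi matrices with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\WM}{{\mathbb W}}
\newcommand{\HH}{{\bf H}}
\newcommand{\ff}{{\bf f}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
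\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\vspace{.2cm}}

\begin{document}
\maketitle

\begin{abstract}
The Green matrix of an extension of a Jacobi matrix with $L\times L$ entries is a point of the Weyl limit disc. It depends on the extension through a M\"obius transformation whose coefficient is a characteristic function. The functions that occur are determined for all deficiency indices smaller than $L$. More generally, a closed symmetric operator with deficiency indices smaller than $L$ is shown to be unitarily equivalent to a Jacobi matrix with $L\times L$ entries if and only if all its minimal self-adjoint extensions have spectral multiplicity at most $L$.
\end{abstract}

\section{Introduction}

Jacobi matrices with $L\times L$ entries were introduced by Krein \cite{Kre} together with the matrix moment problem, and their spectral theory was developed by Berezanskii \cite{Ber}. Their deficiency indices satisfy $0\leq n_\pm\leq L$, and by a theorem of Kogan \cite{Kog} one of them equals $L$ only if both do. This completely indeterminate case is rigid. For instance, the self-adjoint extensions then have discrete spectrum. Less is known when $n_\pm<L$. Dyukarev \cite{Dy1,Dy2} proved that all such pairs of indices occur. Later work has mostly aimed at computing the indices from the entries (see the survey \cite{BMM} and the recent paper \cite{FSBL}).

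\vspace{.2cm}

The starting point here is the main theorem of Schulz-Baldes \cite[Theorem 6]{SB}. It states that the Green matrix of a maximal symmetric extension $\HH_V$ is the point
$$
G^z_V\;=\;S^z+(R^z)^{\frac12}\,W^z_V\,(-R^{\overline z})^{\frac12}
$$
of the Weyl limit surface, where $S^z$ is the center, $R^z$ and $R^{\overline z}$ are the radii, and $W^z_V$ is a partial isometry. In suitable bases, $W^z_V$ is a M\"obius transform of $V$ whose coefficient is Liv\v sic's characteristic function $\Theta$. Resolvent formulas of this kind go back to \v Straus \cite{Str}, and Zagorodnyuk \cite{Zag} gave one for the matrix moment problem with arbitrary indices. These results do not say which functions $\Theta$, and hence which motions $z\mapsto W^z_V$, a Jacobi matrix can produce. Theorem~\ref{theo-green} below answers this for all $n_\pm<L$. Apart from the conditions met by every densely defined symmetric operator, the only restriction is
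\begin{equation}\label{eq-rank}
n_+\,+\,\rank\bigl(\one-\Theta(w)\Theta(w)^*\bigr)\;\leq\;L\qquad\mbox{for almost all }w\in S^1\;.
\end{equation}

This follows from a classification of the operators themselves (Theorem~\ref{theo-class}). {\it A closed symmetric operator with $n_\pm<L$ is unitarily equivalent to a Jacobi matrix with $L\times L$ entries if and only if all its minimal self-adjoint extensions, in possibly larger spaces, have multiplicity at most $L$.} Nothing is assumed about simplicity, equality of the indices or spectral type. The case $L=1$ is Stone's theorem on operators with simple spectrum \cite{Sto}, and Dyukarev's existence theorem is a consequence. Another consequence is that every simple symmetric operator with indices $(1,1)$ is a Jacobi matrix with $2\times 2$ entries. The closest earlier results known to me are those of Hamburger \cite{Ham} on $L=n_\pm=1$ and of Nagy \cite{Nag}, who studied multiplicities and block Jacobi representations of pure maximal symmetric operators. The completely indeterminate case is not classified here. Hamburger's problem belongs to it, and the criterion above fails for operators with an index equal to $L$.

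\vspace{.2cm}

The proof shows that a generic $L$-tuple of smooth vectors generates a core. One first divides by $A\pm\imath$ whenever this is possible, as in Krein's representation theory \cite{Kre2}, and proves that this produces a dense subspace. The absolutely continuous part is handled by an averaging argument in the spirit of Frostman's theorem (Section~\ref{sec-ac}). The singular part is handled by Poltoratski's theorem and a factorization argument of Nikishin and Maurey (Section~\ref{sec-sing}). The divisions are then approximated by polynomials (Section~\ref{sec-poly}). Each of these steps uses the spare dimension provided by $n_\pm<L$. The general theorems that are quoted are stated in an appendix.

\vspace{.2cm}

\noindent{\bf Notations:} Throughout, $A$ is a closed, densely defined symmetric operator with finite deficiency indices on a separable infinite-dimensional Hilbert space $\Hh$. It is {\it simple} if it has no self-adjoint direct summand. Scalar products are linear in the second argument. The projection on $N_z=\Ker(A^*-z)=\Ran(A-\overline z)^\perp$ is $\Pi^z$, and $N_\pm=N_{\pm\imath}$, $\Pi_\pm=\Pi^{\pm\imath}$, $n_\pm=\dim N_\pm$. For $\Im m(z)>0$ we put $\lambda=(z-\imath)/(z+\imath)$. Normalized Lebesgue measure on $S^1$ is $dw$. A tuple $e=(e_1,\ldots,e_L)\in\Hh^L$ is also viewed as a map $\CC^L\to\Hh$, and $\CC[A]e$ is the span of the $A^je_l$. A Gaussian vector or matrix has independent standard complex Gaussian entries. A Jacobi matrix with $L\times L$ entries acts by
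$$
(H\phi)_n\;=\;T_{n+1}\phi_{n+1}+V_n\phi_n+T_n^*\phi_{n-1}\;,\qquad n\geq 1\;,\quad\phi_0=0\;,
$$
with $T_n$ invertible and $V_n$ self-adjoint. It is identified with the closure $\HH$ of its restriction to finite sequences in $\ell^2(\NN,\CC^L)$. The embedding of $\CC^L$ at the first site is $\pi_1$.

\section{Deficiency spaces and smooth vectors}

Let $C$ be equal to $(A-\imath)(A+\imath)^{-1}$ on $N_+^\perp$ and to $0$ on $N_+$. It is a partial isometry with $\Ker C=N_+$ and $\Ker C^*=N_-$, and $\Dd(A)=(\one-C)N_+^\perp$. For $|\lambda|<1$ set
$$
\gamma_+(\lambda)=(\one-\lambda C^*)^{-1}|_{N_+}\;,\qquad
\gamma_-(\lambda)=(\one-\lambda C)^{-1}|_{N_-}\;,\qquad
\Theta(\lambda)=\lambda\,\Pi_-\gamma_+(\lambda)\;.
$$
The function $\Theta$, whose values map $N_+$ to $N_-$, is the characteristic function \cite{Liv,SF}. Passing to $-A$ exchanges $C$ with $C^*$ and $N_+$ with $N_-$. It will therefore often suffice to treat one sign.

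\begin{proposi}\label{prop-def}
Let $\Im m(z)>0$ and $\Theta=\Theta(\lambda)$.

\noindent{\rm (i)} $\gamma_+(\lambda)$ maps $N_+$ onto $N_z$, $\gamma_-(\overline\lambda)$ maps $N_-$ onto $N_{\overline z}$, and $\Pi_\pm\gamma_\pm=\one$.

\noindent{\rm (ii)} $(1-|\lambda|^2)\gamma_+(\lambda)^*\gamma_+(\lambda)=\one-\Theta^*\Theta$ and $(1-|\lambda|^2)\gamma_-(\overline\lambda)^*\gamma_-(\overline\lambda)=\one-\Theta\Theta^*$. Hence $\|\Theta\|<1$.

\noindent{\rm (iii)} There is $c>0$, independent of $z$, such that $\|\Pi_+\varphi\|-\|\Pi_-\varphi\|\geq c\,(1-|\lambda|^2)\|\varphi\|$ for $\varphi\in N_z$. The same holds for $\varphi\in N_{\overline z}$ with $\Pi_+$ and $\Pi_-$ exchanged.
\end{proposi}

\pf For $h\perp N_+$ one has $(A-\overline z)(\one-C)h=(\imath-\overline z)(\one-\overline\lambda C)h$. Thus $\varphi\in N_z$ if and only if $(\one-\lambda C^*)\varphi\in N_+$. Since $\Ran C^*=N_+^\perp$, this means $\varphi=\Pi_+\varphi+\lambda C^*\varphi$, which proves (i). For such $\varphi$,
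$$
\|\Pi_+\varphi\|^2+|\lambda|^2\|C^*\varphi\|^2\;=\;\|\varphi\|^2\;=\;\|\Pi_-\varphi\|^2+\|C^*\varphi\|^2\;.
$$
Eliminating $\|C^*\varphi\|$ gives (ii). Eliminating $\|\varphi\|$ gives $\|\Pi_+\varphi\|^2-\|\Pi_-\varphi\|^2=(1-|\lambda|^2)\|C^*\varphi\|^2$. The distances from $\varphi$ to $N_+$ and to $N_-$ are both at most $\|C^*\varphi\|$. These two spaces are finite-dimensional and meet only in $0$, so $\|C^*\varphi\|\geq c'\|\varphi\|$ with a fixed $c'>0$. This proves (iii). \eop

Let $\Dd_k=\Dd(A^k)$ carry the norm $\|f\|_k=\|(A+\imath)^kf\|$, and let $\Dd_\infty=\bigcap_k\Dd_k$ carry all these norms. Write $A_k$ for $A$ considered as an operator in $\Dd_k$ with domain $\Dd_{k+1}$. We repeatedly use that a dense subspace meets a closed subspace of finite codimension in a dense subspace of the latter. Item (ii) below is due to Schm\"udgen \cite{Sch}.

\begin{proposi}\label{prop-smooth}
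{\rm (i)} $\Dd_k$ is a Hilbert space in which $A_k$ is closed, densely defined and symmetric, with indices $n_\pm$. For non-real $z$, $\Ran(A_k-z)=\Dd_k\cap\Ran(A-z)$.

\noindent{\rm (ii)} The Fr\'echet space $\Dd_\infty$ is dense in every $\Dd_k$.
\end{proposi}

\pf If $(A-z)f\in\Dd_k$, then $f\in\Dd_{k+1}$ by induction, which gives the formula for the range. So $A+\imath$ maps $\Dd_{k+1}$ isometrically onto a closed subspace of finite codimension in $\Dd_k$. Hence all $\Dd_k$ are complete and the symmetric operator $A_k$ is closed. Moreover, $(A+\imath)^k$ maps $\Dd_k$ isometrically onto a closed subspace of finite codimension in $\Hh$, and $\Dd_{k+1}$ onto its intersection with $\Dd(A)$. Thus $\Dd_{k+1}$ is dense in $\Dd_k$. In particular $\Dd_k$ is dense in $\Hh$, so the codimensions of $\Ran(A_k-z)$ and $\Ran(A-z)$ agree. Finally, given $f_k\in\Dd_k$, choose $f_{j+1}\in\Dd_{j+1}$ with $\|f_{j+1}-f_j\|_j<2^{-j}\varepsilon$ for $j\geq k$. The limit lies in $\Dd_\infty$ and is within $2\varepsilon$ of $f_k$ in $\Dd_k$. \eop

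\section{The multiplicity of a symmetric operator}

A set generates a Hilbert space for a self-adjoint or unitary operator if it lies in no proper reducing subspace. The multiplicity of the operator is the least size of a generating set.

\begin{defini}
A representation of $A$ consists of a self-adjoint operator $\tilde A$ on a space $\tilde\Hh$ and a bounded map $J:\Hh\to\tilde\Hh$ such that $JA\subset\tilde AJ$ and $J\Hh$ generates $\tilde\Hh$. If $J$ is isometric, $\tilde A$ is a minimal self-adjoint extension. The supremum of the multiplicities of all minimal self-adjoint extensions is denoted by $\mu(A)$.
\end{defini}

In terms of the Cayley transform $\tilde U$ of $\tilde A$, the intertwining relation reads $JCf=\tilde UJf$ for $f\perp N_+$. Conversely, every unitary $\tilde U$ which satisfies this relation and for which $J\Hh$ is generating comes from a representation. Indeed, a fixed vector of $\tilde U$ is orthogonal to $(\one-\tilde U)JN_+^\perp=J\Dd(A)$, hence to $J\Hh$, and so it vanishes.

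\begin{proposi}\label{prop-mult}
{\rm (i)} Every representation of $A$ has multiplicity at most $\mu(A)$.

\noindent{\rm (ii)} $\mu(A_k)\leq\mu(A)$.

\noindent{\rm (iii)} A Jacobi matrix with $L\times L$ entries satisfies $\mu(\HH)\leq L$.
\end{proposi}

\pf (i) Assume $\|J\|\leq1$ and set $D=(\one-J^*J)^{\frac12}$. Then $\|DCf\|=\|Df\|$ for $f\perp N_+$. So $Df\mapsto DCf$ extends to a unitary $U'$ on a space containing $\Hh$. The isometry $f\mapsto(Jf,Df)$ intertwines $C|_{N_+^\perp}$ with $\tilde U\oplus U'$. On the reducing subspace generated by its range one obtains a minimal extension. The projection of this subspace to $\tilde\Hh$ intertwines the unitaries and has dense range. It therefore maps generating sets to generating sets.

(ii) Let $(\tilde A,J)$ be a minimal extension of $A_k$ and put $J'=(\tilde A+\imath)^{-k}J$ on $\Dd_k$. If $f=(A+\imath)^kg\in\Dd_k$, then $\|J'f\|=\|Jg\|=\|g\|_k=\|f\|$. These $f$ form a subspace of $\Dd_k$ of finite codimension which is relatively closed for the norm of $\Hh$. Hence $J'$ extends to a bounded map on $\Hh$. It intertwines $A$ with $\tilde A$ on the core $\Dd_{k+1}$, and its range is generating. Now apply (i).

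(iii) As the $T_n$ are invertible, $\CC[\HH]\pi_1$ is the space of finite sequences. So the $L$ columns of $J\pi_1$ generate any representation. \eop

One minimal extension plays a special r\^ole. It is given by the minimal unitary dilation $U$ of $C$, which agrees with $C$ on $N_+^\perp\subset\Hh$ and acts on
$$
\Kk\;=\;\bigoplus_{j\geq1}U^{-j}N_-\;\oplus\;\Hh\;\oplus\;\bigoplus_{j\geq1}U^{j}N_+\;.
$$
For $j\geq0$, the compression of $U^j$ to $\Hh$ is $C^j$. The spaces $U^jN_+$, $j\in{\mathbb Z}$, are mutually orthogonal, and so are the spaces $U^jN_-$. They thus lie in the absolutely continuous subspace of $U$. Therefore the singular subspace $\Hh_s$ of $U$ is contained in $\Hh$ and reduces $C$. Put $\Hh_a=\Hh\ominus\Hh_s$, and write $f=f^a+f^s$ accordingly. We represent $U$ as multiplication by $w$ on
$$
\Kk\ominus\Hh_s\;=\;\int^\oplus\Kk(w)\,dw\;,\qquad\Hh_s\;=\;\int^\oplus\Kk_s(w)\,d\sigma(w)\;,
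$$
where $\sigma$ is a singular probability measure. By the orthogonality just noted, $\iota_\pm(w)\eta=\eta(w)$ defines isometries $\iota_\pm(w):N_\pm\to\Kk(w)$. For $f\in\Hh_a$ and $\eta\in N_+$, the $j$th Fourier coefficient of $\langle f(w)|\eta(w)\rangle$ is $\langle f|U^{-j}\eta\rangle$. It equals $\langle f|C^{*j}\eta\rangle$ for $j\geq0$ and vanishes for $j<0$. Hence $\langle f|\gamma_+(\lambda)\eta\rangle$ is in the Hardy space $H^2$. The same argument applies to $N_-$, and the boundary values satisfy
\begin{equation}\label{eq-bv}
f(w)^*\iota_+(w)\;=\;(f^*\gamma_+)(w)\;,\qquad f(w)^*\iota_-(w)\;=\;(f^*\gamma_-)(\overline w)\;.
\end{equation}

\begin{proposi}\label{prop-dil}
{\rm (i)} Almost everywhere, $\dim\Kk(w)\geq n_++\rank(\one-\Theta(w)\Theta(w)^*)$. If $A$ is simple, equality holds and $\Hh_s=\{0\}$.

\noindent{\rm (ii)} Let $U$ have finite multiplicity. Then there are $\xi_1,\ldots,\xi_M\in\Hh_a$, among them orthonormal bases of $N_+$ and of $N_-$, such that the $\xi_i(w)$ span $\Kk(w)$ almost everywhere and the following holds. The smallest subspace $\Pp$ which contains the $\xi_i$ and is invariant under $C$ and $C^*$ is dense in $\Hh_a$, and $\|f(w)\|$ is essentially bounded for each $f\in\Pp$.
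\end{proposi}

\pf By \eqref{eq-bv}, $\iota_-(w)^*\iota_+(w)=\overline w\,\Theta(w)$. A Schur complement shows that the Gram matrix of $(\iota_+(w),\iota_-(w))$ has the rank displayed in (i). Let $\Hh_u$ be the orthogonal complement of all $U^jN_\pm$ in $\Kk\ominus\Hh_s$. It lies in $\Hh_a$, and $\Hh_u\oplus\Hh_s$ reduces $C$ to a unitary. For simple $A$ this space is trivial, which proves (i).

For (ii), add to the two bases finitely many bounded sections which span the fibers of $\Hh_u$. Boundedness is preserved by $Cf=U(f-\Pi_+f)$ and $C^*f=U^*(f-\Pi_-f)$. A vector of $\Hh_a$ orthogonal to all $C^{*j}N_+$ and $C^jN_-$ lies in $\Hh_u$, so $\Pp$ is dense. \eop

\section{Regular tuples and division spaces}

Call $e\in\Hh^L$ {\it regular} if both maps $\Pi_\pm e:\CC^L\to N_\pm$ are onto. If $n_\pm\leq L$, the regular tuples are open and dense in $\Hh^L$ and in $\Dd_\infty^L$. For regular $e$, let $P_\pm$ be the projection along $\Ran(A\pm\imath)$ onto $e\,(\Ker\Pi_\pm e)^\perp$, and set
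$$
Y_\pm\;=\;(A\pm\imath)^{-1}(\one-P_\pm)\;.
$$

\begin{defini}
The division space $\Yy(e)$ is the span of all words in $Y_+$ and $Y_-$, including the empty word, applied to $e_1,\ldots,e_L$.
\end{defini}

The operators $P_\pm$ and $Y_\pm$ depend continuously on $e$. Hence $e\mapsto\dist(f,\Yy(e))$ is upper semicontinuous. Note also that $\Ker\Pi_\pm e=e^{-1}\Ran(A\pm\imath)$. So by Proposition~\ref{prop-smooth}, for $e\in\Dd_k^L$ one gets the same notion of regularity and the same space $\Yy(e)$ from $A_k$ as from $A$.

\begin{proposi}\label{prop-dual}
Let $e\in\Hh^L$ be regular.

\noindent{\rm (i)} If $\Yy(e)$ is dense, then $\mu(A)\leq L$.

\noindent{\rm (ii)} Let $u\perp\Yy(e)$ and set
$$
F_\pm(\lambda)=e^*\gamma_\pm(\lambda)\;,\qquad m_+(\lambda)=e^*(\one-\lambda C^*)^{-1}u\;,\qquad m_-(\lambda)=e^*(\one-\lambda C)^{-1}u\;.
$$
Then $m_\pm(\lambda)\in\Ran F_\pm(\lambda)$ at every point of the unit disc where $F_\pm(\lambda)$ is injective.
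\end{proposi}

\pf (i) In a representation, $JY_\pm=(\tilde A\pm\imath)^{-1}J(\one-P_\pm)$. So $J\Yy(e)$ lies in the reducing subspace generated by the $Je_l$.

(ii) The operator $X=C(\one-P_+)=\one-P_+-2\imath Y_+$ leaves $\Yy(e)$ invariant. For small $\lambda$, the vector $h=(\one-\lambda X^*)^{-1}u$ thus satisfies $e^*h=0$. Moreover, $(\one-\lambda C^*)h=u-\eta$ with $\eta=\lambda P_+^*C^*h\in N_+$. Hence $m_+(\lambda)=F_+(\lambda)\eta$. So the minors of order $n_++1$ of the matrix $(F_+,m_+)$ vanish near $0$, and therefore on the whole disc. \eop

\section{The absolutely continuous part}\label{sec-ac}

Let $s(Z)$ denote the smallest singular value of an $L\times n$ matrix $Z$.

\begin{lemma}\label{lem-gauss}
Let $1\leq n<L$, $t>0$, and let $\Gamma$ be a Gaussian $L\times n$ matrix. Then ${\bf E}\,s(B+t\Gamma)^{-2}$ is bounded uniformly in the matrix $B$.
\end{lemma}

\pf One has $s(Z)^{-2}\leq\mbox{Tr}\,(Z^*Z)^{-1}=\sum_jd_j^{-2}$, where $d_j$ is the distance of the $j$th column from the span of the others. Given the other columns, $d_j$ is at least the norm of the projection of the $j$th column to a two-dimensional space orthogonal to them. This projection is a translate of $t$ times a Gaussian vector in $\CC^2$, and $|x|^{-2}$ is locally integrable on $\CC^2$. \eop

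\begin{proposi}\label{prop-ac}
Suppose that $n_\pm<L$ and that $U$ has multiplicity at most $L$. Then the regular $e$ with $\Yy(e)^\perp\cap\Hh_a=\{0\}$ are dense in $\Hh^L$.
\end{proposi}

\pf Fix $e^0\in\Pp^L$, $e^s\in\Hh_s^L$ and $t>0$. With independent Gaussian vectors $g_i\in\CC^L$, set
$$
e\;=\;e^a+e^s\;,\qquad e^a\;=\;e^0+t\sum_{i=1}^M\xi_i\,g_i^*\;.
$$
It suffices to show that $e$ almost surely has the stated property. Since $\Pi_\pm\gamma_\pm=\one$, the terms coming from the basis of $N_\pm$ contribute $t$ times a Gaussian matrix to $F_\pm(\lambda)$, and the other terms are independent of it. By Lemma~\ref{lem-gauss}, ${\bf E}\,s(F_\pm(\lambda))^{-2}$ is bounded uniformly in $\lambda$. (If $n_\pm=0$, then $m_\pm=0$ and the corresponding terms below are absent.) By Fubini's theorem and Fatou's lemma, almost surely $s(F_\pm)^{-2}$ is integrable over the disc for the area measure, and
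\begin{equation}\label{eq-means}
\liminf_{r\uparrow1}\int s(F_\pm(rw))^{-2}\,dw\;<\;\infty\;.
\end{equation}
As $s(F_\pm)$ is locally Lipschitz, area integrability excludes zeros. So $F_\pm(\lambda)$ is injective for all $|\lambda|<1$, and in particular $e$ is regular. Furthermore, the $\xi_i(w)$ span $\Kk(w)$, which has dimension at most $L$. So, by Fubini again, almost surely $e^a(w)^*$ is injective for almost all $w$.

Fix such an $e$ and let $u\in\Hh_a$ be orthogonal to $\Yy(e)$. The function $e^a(w)^*u(w)$ is square integrable because $e^a\in\Pp^L$. Its Fourier coefficients are $e^*U^{-j}u$, and $e^*u=0$. Hence $m_\pm\in H^2$, $m_\pm(0)=0$ and
$$
e^a(w)^*u(w)\;=\;m_+(w)+m_-(\overline w)\;.
$$
By Proposition~\ref{prop-dual}, $m_\pm=F_\pm a_\pm$ with holomorphic $N_\pm$-valued functions $a_\pm$ vanishing at $0$. The Cauchy-Schwarz inequality and \eqref{eq-means} bound the integral means of $\|a_\pm\|$ along a sequence of radii tending to $1$. These means increase with the radius, so $a_\pm\in H^1$. Now \eqref{eq-bv} and the injectivity of $e^a(w)^*$ give
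$$
u(w)\;=\;\iota_+(w)\,a_+(w)+\iota_-(w)\,a_-(\overline w)\;.
$$
For $f\in\Pp$, the functions $f^*\gamma_\pm$ are bounded by \eqref{eq-bv}. Thus $\langle f|u\rangle$ is the sum of the mean values of the two $H^1$ functions $f^*\gamma_\pm a_\pm$. Both vanish at $0$, so $u\perp\Pp$ and $u=0$. \eop

\section{The singular part}\label{sec-sing}

In this section $n_\pm<L$ and $\mu(A)\leq L$. For $w\in S^1$, let $E(w)$ be the space of linear functionals $\ell$ on $\Pp$, not necessarily continuous, such that
$$
\ell(Cf)\;=\;w\,\ell(f)\qquad\mbox{for all }f\in\Pp\cap N_+^\perp\;.
$$
Such a functional satisfies $\ell(Cf)=w\,\ell(f-\Pi_+f)$ and $\ell(C^*f)=\overline w\,\ell(f-\Pi_-f)$ for all $f\in\Pp$. Hence $\ell(f)$ is a linear combination of the numbers $\ell(\xi_i)$, with coefficients that are trigonometric polynomials in $w$. This identifies $E(w)$ with a subspace of $\CC^M$, defined by countably many linear equations with continuous coefficients.

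Let $\Ff$ be the set of sequences $\ff=(f_j)_{j\geq1}$ in $\Pp$ with $\sum_j\|f_j\|^2<\infty$, and put
$$
E_\ff(w)\;=\;\Bigl\{\ell\in E(w)\;\Big|\;\sum_j|\ell(f_j)|^2<\infty\Bigr\}\;.
$$
This is a Borel field of subspaces. Countably many elements of $\Ff$ can be merged into one after multiplying each by a small positive constant, and the field of the merged sequence is contained in each of theirs. Hence some $\ff\in\Ff$ minimizes $\int\dim E_\ff\,d\sigma$, and it can be chosen to span $\Pp$. We fix this $\ff$ and set $d(w)=\dim E_\ff(w)$. By minimality and one more merging,
\begin{equation}\label{eq-min}
E_\ff(w)\;\subset\;E_{\ff'}(w)\qquad\sigma\mbox{-almost everywhere, for each }\ff'\in\Ff\;.
\end{equation}
The proof of the next lemma is the factorization argument of Nikishin and Maurey \cite{Nik,Mau}.

\begin{lemma}\label{lem-weight}
One has $d(w)+\dim\Kk_s(w)\leq L$ for $\sigma$-almost all $w$.
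\end{lemma}

\pf Choose a Borel orthonormal basis $\ell^1_w,\ldots,\ell^{d(w)}_w$ of $E_\ff(w)\subset\CC^M$. For $f\in\Pp$ define the bounded section $(J_0f)(w)=(\ell^i_w(f))_i\in\CC^{d(w)}$. Let $\Cc$ be the convex set of all finite sums $\sum_j|J_0h_j|^2$ with $h_j\in\Pp$ and $\sum_j\|h_j\|^2\leq1$.

The set $\Cc$ is bounded in measure. Otherwise there are $\delta>0$ and $\chi_n\in\Cc$ with $\sigma(\chi_n>2^n)\geq\delta$. Then $\sum_n2^{-n}\chi_n$ diverges on a set of positive measure. This series is $\sum_j|J_0f'_j|^2$ for some $\ff'\in\Ff$, contradicting \eqref{eq-min}.

Given $\delta\in(0,1)$, there is thus $\alpha$ with $\sigma(\chi>\alpha)\leq\delta$ for all $\chi\in\Cc$. The functions $0\leq\omega\leq1$ with $\int\omega\,d\sigma\geq1-\delta$ form a weakly compact convex subset of $L^2(\sigma)$. For each $\chi\in\Cc$ one of them satisfies $\int\omega\chi\,d\sigma\leq\alpha$. By the minimax theorem, a single one, $\omega_\delta$, does so for all $\chi\in\Cc$. Summing small positive multiples of the $\omega_{1/n}$, one obtains a bounded weight $\omega>0$ with
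$$
\int|J_0f|^2\,\omega\,d\sigma\;\leq\;\|f\|^2\;,\qquad f\in\Pp\;.
$$
So $J_0$ extends to $\Hh_a$, and $J_0Cf=wJ_0f$ for $f\in\Hh_a\cap N_+^\perp$. The vectors $(J_0\xi_i)(w)$ span $\CC^{d(w)}$. Therefore $J_0\oplus\one$ defines a representation of $A$ on $\int^\oplus\CC^{d(w)}\omega\,d\sigma\oplus\Hh_s$. Its multiplicity is the essential supremum of $d+\dim\Kk_s$, and Proposition~\ref{prop-mult}(i) concludes the proof. \eop

Now let $e^a=\sum_jf_j\,g_j^*$ with independent Gaussian vectors $g_j\in\CC^L$. The series converges almost surely, and its law charges every non-empty open subset of $\Hh_a^L$. With $F_+=(e^a)^*\gamma_+$ and $r_p=1-1/p$, consider the subspace
$$
\Ll(w)\;=\;\bigl\{c\in\CC^L\;\big|\;\dist(c,\Ran F_+(r_pw))\to0\mbox{ as }p\to\infty\bigr\}\;.
$$
It depends measurably on $(e^a,w)$.

\begin{lemma}\label{lem-limit}
For each $w\in S^1$, almost surely all $F_+(r_pw)$ are injective and $\dim\Ll(w)\leq d(w)$.
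\end{lemma}

\pf Put $n=n_+$. We may assume $n\geq1$. The map $\Lambda:\Hh_a\to\ell^2$ given by $\Lambda\varphi=(\langle f_j|\varphi\rangle)_j$ is injective. Let $K_p:\CC^n\to\ell^2$ be an isometry onto $\Lambda\gamma_+(r_pw)N_+$. For any linear map $K:\CC^n\to\ell^2$ with rows $K_j$, write $g(K)=\sum_jg_jK_j$. This random $L\times n$ matrix has the law of $\Gamma(K^*K)^{\frac12}$, with $\Gamma$ Gaussian. Since $\Ran F_+(r_pw)=\Ran g(K_p)$, the injectivity claim follows.

Pass to a subsequence along which $K_p$ converges weakly to some $K$. For $v\in\CC^n$, write $K_pv=\Lambda\varphi_p$ with $\varphi_p\in\gamma_+(r_pw)N_+$. Because the $f_j$ span $\Pp$, the limit $\ell(f)=\lim_p\langle\varphi_p|f\rangle$ exists on $\Pp$, and $\ell(f_j)=\overline{(Kv)_j}$. For $f\perp N_+$ one has $\langle\varphi_p|f\rangle=r_p\overline w\,\langle\varphi_p|Cf\rangle$. Thus $\ell\in E_\ff(w)$, and consequently $\rank K\leq d(w)$. Set $D=(\one-K^*K)^{\frac12}$. Then $K$ is isometric on $\Ker D$. Hence $\dim\Ker D\leq d(w)$, and $g(K)$ is almost surely injective on $\Ker D$.

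Since $K_p-K\to0$ weakly, a further subsequence satisfies $\|K_p-K-K'_p\|\leq2^{-p}$, where the $K'_p$ have their non-zero rows in pairwise disjoint finite sets. Then $K_p'^*K'_p\to D^2$, and almost surely $g(K_p)-g(K)-g(K'_p)\to0$. The matrices $g(K'_p)$ are independent, and their laws converge to that of $\Gamma D$. Apply the second Borel-Cantelli lemma to a countable base of open sets. It shows that almost surely every matrix $g(K)+BD$, with $B$ arbitrary, is a limit point of $(g(K_p))$. These are exactly the matrices which agree with $g(K)$ on $\Ker D$.

If $c\notin g(K)\Ker D$, then, because $n<L$, one of these matrices is injective and does not have $c$ in its range. Hence $c\notin\Ll(w)$. This proves $\Ll(w)\subset g(K)\Ker D$. \eop

\begin{proposi}\label{prop-sing}
The regular $e$ with $\Hh_s\subset\overline{\Yy(e)}$ are dense in $\Hh^L$.
\end{proposi}

\pf Let $e=e^a+e^s$ with $e^a$ as above and $e^s=\sum_jh_j\,g_j'^*$. Here the $h_j$ are total in $\Hh_s$, $\sum_j\|h_j\|^2<\infty$, and the $g_j'$ are further independent Gaussian vectors. The law of $e$ charges every non-empty open subset of $\Hh^L$, and $e$ is almost surely regular. For $\sigma$-almost all $w$ the $h_j(w)$ span $\Kk_s(w)$, so the law of $e^s(w)^*:\Kk_s(w)\to\CC^L$ has a density. It is independent of $\Ll(w)$. By Lemmas~\ref{lem-weight} and \ref{lem-limit} and Fubini's theorem, almost every $e$ therefore has the following property. For $\sigma$-almost all $w$, the maps $F_+(r_pw)$ and $e^s(w)^*$ are injective and
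\begin{equation}\label{eq-trans}
\Ran e^s(w)^*\,\cap\,\Ll(w)\;=\;\{0\}\;.
\end{equation}
Fix such an $e$, let $u\perp\Yy(e)$, and set $c(w)=e^s(w)^*u^s(w)$. Then
$$
m_+(\lambda)\;=\;\int\frac{e^a(w)^*u^a(w)\,dw+c(w)\,d\sigma(w)}{1-\lambda\overline w}\;.
$$
Let $q(\lambda)=\int(1-\lambda\overline w)^{-1}(dw+d\sigma(w))$. By Poltoratski's theorem, $m_+(r_pw)/q(r_pw)\to c(w)$ for $\sigma$-almost all $w$. Proposition~\ref{prop-dual}(ii) then gives $c(w)\in\Ll(w)$. By \eqref{eq-trans}, $c(w)=0$, and so $u^s=0$. \eop

\begin{proposi}\label{prop-division}
If $n_\pm<L$ and $\mu(A)\leq L$, then the regular $e\in\Dd_\infty^L$ for which $\Yy(e)$ is dense in $\Dd_1$ form a dense $G_\delta$ subset of $\Dd_\infty^L$.
\end{proposi}

\pf The property in Proposition~\ref{prop-ac} says that the projection of $\Yy(e)$ to $\Hh_a$ is dense. By upper semicontinuity of distances and separability, this property and the one in Proposition~\ref{prop-sing} define $G_\delta$ subsets of $\Hh^L$. By Baire's theorem their intersection is dense, and on it $\Yy(e)^\perp=\{0\}$.

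Propositions~\ref{prop-smooth} and \ref{prop-mult}(ii) allow us to apply this conclusion to $A_k$ for each $k\geq1$. So for $f\in\Dd_1$ and $\varepsilon>0$, the regular $e$ with $\dist_{\Dd_1}(f,\Yy(e))<\varepsilon$ are dense in $\Dd_k^L$. They are also open there. As $\Dd_\infty$ is dense in every $\Dd_k$, the smooth ones among them are open and dense in $\Dd_\infty^L$. A second application of Baire's theorem finishes the proof. \eop

\section{Approximation of divisions by polynomials}\label{sec-poly}

The next lemma removes a factor $A\mp\imath$ from one entry of a tuple. The remaining $L-1$ entries are used to absorb the deficiency spaces.

\begin{lemma}\label{lem-key}
Let $n_\pm<L$, $b\in\Dd_\infty^{L-1}$, $f\in\Dd_\infty$, $z_0\in\{\imath,-\imath\}$ and $\varepsilon>0$. Then there are $\tilde b\in\Dd_\infty^{L-1}$ and $\tilde f\in\Dd_\infty$ such that, in the norm of $\Hh$,
$$
\|\tilde b-b\|<\varepsilon\;,\qquad\|\tilde f-f\|<\varepsilon\;,\qquad\dist\bigl(f,\,\CC[A]\,(\tilde b,(A-z_0)\tilde f)\bigr)<\varepsilon\;.
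$$
\end{lemma}

\pf {\it Step 1: a non-smooth perturbation of $b$.} Choose partial isometries $\vartheta_\pm:\CC^{L-1}\to\Hh$ with ranges $N_\pm$, and call their initial spaces $\Ee_\pm$. Put $b'=b+t(\vartheta_++\vartheta_-)$, where $t>0$ is so small that $\|b'-b\|<\varepsilon$. Let $\Im m(z)>0$ and $\varphi\in N_{\overline z}$. By Proposition~\ref{prop-def}(iii), the component of $(\vartheta_++\vartheta_-)^*\varphi$ in $\Ee_-$ has norm at least $c(1-|\lambda|^2)\|\varphi\|$. On the other hand, $A^*\varphi=\overline z\varphi$ gives
$$
\|b^*\varphi\|\leq|z|^{-3}\|A^3b\|\,\|\varphi\|\;,\qquad|\langle f|\varphi\rangle|\leq|z|^{-4}\|A^4f\|\,\|\varphi\|\;.
$$
If $\Im m(z)\geq\frac14$ and $|z|\geq1$, then $1-|\lambda|^2\geq(2|z|)^{-2}$. For all sufficiently large such $z$, the map $\Pi^{\overline z}b':\Ee_-\to N_{\overline z}$ is thus invertible, with an inverse of norm $O(|z|^2)$.

Consequently the holomorphic matrix $\gamma_-(\overline\lambda)^*b'|_{\Ee_-}$ is invertible at all but finitely many points of $\{\Im m(z)\geq\frac14\}$. At a fixed $z$ its determinant is a non-zero polynomial in $t$, so we can arrange invertibility at $z=\imath$. Applying the inverse to $\gamma_-(\overline\lambda)^*f$, and arguing in the same way with $\Ee_+$ in the lower half-plane, we obtain a meromorphic function $\beta:\CC\setminus\RR\to\CC^{L-1}$ with
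$$
f-b'\beta(z)\;\in\;\Ran(A-z)\;.
$$
In the region $|\Im m(z)|\geq\frac14$ it has finitely many poles, none at $z_0$, and it is $O(|z|^{-2})$ at infinity. Set $x(z)=(A-z)^{-1}(f-b'\beta(z))$. This function is holomorphic wherever $\beta$ is, since $A$ may be replaced in the formula by any self-adjoint extension. Moreover,
$$
(A-z)\bigl(x(z)+z^{-1}f+z^{-2}Af\bigr)\;=\;z^{-2}A^2f-b'\beta(z)\;,
$$
so that $x(z)+z^{-1}f=O(|z|^{-2})$ in the same region.

\vspace{.1cm}

{\it Step 2: a Gaussian cut-off.} Choose $y_0\in(\frac14,\frac12)$ such that no pole has $|\Im m(z)|=y_0$. Let $\Sigma$ be the union of the strip $|\Im m(z)|\leq y_0$ and of small closed discs around the poles outside the strip. These sets are taken pairwise disjoint, with $z_0\notin\Sigma$. Orient $\partial\Sigma$ positively. For $\rho$ a polynomial times $\rho_\delta(z)=e^{-\delta z^2}$, $\delta>0$, define
$$
f_\rho\;=\;-\,\frac{1}{2\pi\imath}\int_{\partial\Sigma}\rho(z)\,x(z)\,dz\;.
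$$
Since $A$ is closed, $(A+\imath)x=(z+\imath)x+f-b'\beta$ and $\int_{\partial\Sigma}\rho\,dz=0$, one has $f_\rho\in\Dd(A)$ and
\begin{equation}\label{eq-chain}
(A+\imath)f_\rho\;=\;f_{(z+\imath)\rho}+b'c_\rho\qquad\mbox{for some }c_\rho\in\CC^{L-1}\;.
\end{equation}
The function $x(z)+z^{-1}f$ is holomorphic outside the interior of $\Sigma$ and is $O(|z|^{-2})$, so its integral over $\partial\Sigma$ vanishes. The residue theorem and dominated convergence give
$$
f_{\rho_\delta}\;=\;f-\frac{1}{2\pi\imath}\int_{\partial\Sigma}\rho_\delta(z)\bigl(x(z)+z^{-1}f\bigr)\,dz\;\longrightarrow\;f\qquad\mbox{as }\delta\downarrow0\;.
$$
Fix $\rho=\rho_\delta$ with $\|f_\rho-f\|<\varepsilon$.

\vspace{.1cm}

{\it Step 3: polynomial approximation.} We claim that polynomials vanishing at $z_0$ approximate the constant $1$ in $L^1(\partial\Sigma,|\rho|\,|dz|)$. Let $\nu$ be a measure with bounded density with respect to $|\rho|\,|dz|$ which annihilates these polynomials. Then $\nu'=(z-z_0)\nu$ annihilates all polynomials. By its Gaussian decay it annihilates $e^{\imath sz}$ for all real $s$. Integrating these exponentials against $e^{-\imath s\zeta}$ over a half-line shows that $\int(z-\zeta)^{-1}d\nu'(z)=0$ when $|\Im m(\zeta)|$ is large. By analyticity this holds on both components of $\CC\setminus\Sigma$. Taking $\zeta=z_0$ gives $\int d\nu=0$, and the Hahn-Banach theorem proves the claim.

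As $x$ is bounded on $\partial\Sigma$, there is therefore a polynomial $Q=\sum_{j=0}^J q_j(z+\imath)^j$ with $Q(z_0)=0$ and $\|f_{Q\rho}-f\|<\varepsilon$.

\vspace{.1cm}

{\it Step 4: smoothing.} Put $h_j=f_{(z+\imath)^j\rho}$. By \eqref{eq-chain} there are vectors $c_j\in\CC^{L-1}$ such that
$$
h_j\;=\;(A+\imath)^{-1}(h_{j+1}+b'c_j)\;,\qquad j=J-1,\ldots,0\;.
$$
Keep the $c_j$ fixed and consider all $(\tilde b,\tilde h_J)\in\Hh^L$ for which this recursion can be carried out. Each step imposes $n_+$ continuous linear conditions. So these tuples form a closed subspace of finite codimension, on which the resulting $\tilde h_j$ are continuous. It contains $(b',h_J)$, and smooth tuples are dense in it. For a smooth one close to $(b',h_J)$, all $\tilde h_j$ are smooth and
$$
\|\tilde b-b\|<\varepsilon\;,\qquad\|\tilde h_0-f\|<\varepsilon\;,\qquad\Bigl\|\sum_jq_j\tilde h_j-f\Bigr\|<\varepsilon\;.
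$$
Put $\tilde f=\tilde h_0$. Modulo $\CC[A]\tilde b$ one has $\tilde h_j=(A+\imath)^j\tilde f$, and hence $\sum_jq_j\tilde h_j=Q(A)\tilde f$. This last vector lies in $\CC[A](A-z_0)\tilde f$. \eop

\begin{proposi}\label{prop-poly}
Let $n_\pm<L$. For all $e$ in a dense $G_\delta$ set of regular tuples in $\Dd_\infty^L$, the space $\Yy(e)$ is contained in the closure of $\CC[A]e$ in $\Dd_\infty$.
\end{proposi}

\pf Fix a sign, an index $l$, an integer $k$ and $\varepsilon>0$. The regular $e\in\Dd_\infty^L$ with
\begin{equation}\label{eq-open}
\dist_{\Dd_k}(Y_\pm e_l,\,\CC[A]e)\;<\;\varepsilon
\end{equation}
form an open set. To see that it is dense, let $e$ be regular and put $f=Y_\pm e_l$. Then $(A\pm\imath)f=ev$ for some $v\in\CC^L$. If $v=0$, then $f=0$ and \eqref{eq-open} holds. Otherwise choose an invertible matrix $B$ with last column $v$, so that $eB=(b,(A\pm\imath)f)$. For any $k'\geq k$, apply Lemma~\ref{lem-key} to $A_{k'+1}$. The tuple $\tilde e=(\tilde b,(A\pm\imath)\tilde f)B^{-1}$ is smooth and arbitrarily close to $e$ in $\Dd_{k'}^L$, and $\CC[A]\tilde e$ comes arbitrarily close to $f$ in $\Dd_k$. Since $Y_\pm e_l$ depends continuously on $e$, the tuple $\tilde e$ satisfies \eqref{eq-open}.

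By Baire's theorem, on a dense $G_\delta$ set all $Y_\pm e_l$ lie in the closure of $\CC[A]e$. Every element of $\CC[A]e$ can be written as $(A\pm\imath)h+ev$ with $h\in\CC[A]e$, and $Y_\pm$ maps it to $h+Y_\pm ev$. As $Y_\pm$ is continuous on $\Dd_\infty$, the closure of $\CC[A]e$ is invariant under $Y_\pm$. It therefore contains $\Yy(e)$. \eop

\section{Jacobi matrix representations of symmetric operators}

\begin{theo}\label{theo-class}
Let $A$ be a closed, densely defined symmetric operator on a separable infinite-dimensional Hilbert space, and let $L>\max\{n_+,n_-\}$. The following are equivalent.

\noindent{\rm (i)} $A$ is unitarily equivalent to a Jacobi matrix with $L\times L$ entries.

\noindent{\rm (ii)} Every minimal self-adjoint extension of $A$ has multiplicity at most $L$.

\noindent{\rm (iii)} For all $e$ in a dense $G_\delta$ subset of $\Dd_\infty^L$, the vectors $A^je_l$, $j\geq0$, $1\leq l\leq L$, are linearly independent and span a core for $A$.

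\noindent If $A$ is simple, these statements are also equivalent to the rank condition \eqref{eq-rank}.
\end{theo}

\pf (i)$\Rightarrow$(ii) is Proposition~\ref{prop-mult}(iii).

(ii)$\Rightarrow$(iii). By Propositions~\ref{prop-division} and \ref{prop-poly}, $\CC[A]e$ is a core for all $e$ in a dense $G_\delta$ set. For fixed $m$, independence of the $A^je_l$ with $j\leq m$ means that a Gram determinant does not vanish. This determinant is a polynomial on every real line in $\Dd_\infty^L$. So the condition holds on an open dense set as soon as it holds for one $e$.

We construct such an $e$ one entry at a time. The $f\in\Dd_\infty$ for which $f,\ldots,A^mf$ are orthogonal to the finitely many vectors already obtained form an infinite-dimensional space. Suppose that $f,\ldots,A^mf$ were dependent for every $f$ in this space. Then each such $f$ would be a sum of at most $m$ eigenvectors of $A$. By (ii), eigenspaces have dimension at most $L$, so the space has non-zero components in more than $m$ of them. A generic linear combination then has more than $m$ non-zero components, which is a contradiction.

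(iii)$\Rightarrow$(i). Let $\Hh_n$ be the span of the $A^je_l$ with $j<n$. The spaces $\Hh_n\ominus\Hh_{n-1}$ have dimension $L$ and their orthogonal sum is $\Hh$. Since $A$ is symmetric and $\Hh_{n+1}=\Hh_n+A\Hh_n$, its matrix in this decomposition is block tridiagonal with invertible off-diagonal blocks. The finite sequences correspond to $\CC[A]e$, which is a core.

Finally, (ii) implies \eqref{eq-rank} by Proposition~\ref{prop-dil}(i). If $A$ is simple and \eqref{eq-rank} holds, the same proposition shows that $\Hh=\Hh_a$ and that $U$ has multiplicity at most $L$. Then Proposition~\ref{prop-ac} provides a regular $e$ with dense $\Yy(e)$, and Proposition~\ref{prop-dual}(i) gives (ii). \eop

The left side of \eqref{eq-rank} is at most $n_++n_-$, and it also equals $n_-+\rank(\one-\Theta(w)^*\Theta(w))$. This gives the following.

\begin{coro}\label{coro-simple}
Let $A$ be simple and $L>\max\{n_+,n_-\}$. Then $A$ is unitarily equivalent to a Jacobi matrix with $L\times L$ entries if $L\geq n_++n_-$. The same holds without this bound if $\Theta(w)$ is almost everywhere isometric or co-isometric.
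\end{coro}

For example, let $\varrho$ be an infinite measure on $\RR$ with $\int(1+E^2)^{-1}d\varrho(E)<\infty$. Multiplication by $E$ in $L^2(\varrho)$, restricted by the condition $\int f\,d\varrho=0$, is simple with indices $(1,1)$. It is therefore a Jacobi matrix with $2\times2$ entries, and one of its self-adjoint extensions has the prescribed spectral measure $\varrho$.

The indices alone do not determine the admissible block sizes. The minimal operator $-d^2/dx^2$ on $L^2(\RR_+,\CC^n)$ is simple with indices $(n,n)$. It has the Laplacian on the whole line, of multiplicity $2n$, as a minimal extension. So it is a Jacobi matrix with $L\times L$ entries exactly when $L\geq2n$.

Nor can the strict inequality in Theorem~\ref{theo-class} be relaxed. The minimal operator $-\imath\,d/dx$ on $L^2(\RR_+,\CC^L)$ has $\mu(A)=L$, and its indices are $L$ and $0$. By Kogan's theorem it is not a Jacobi matrix with $L\times L$ entries, although by Corollary~\ref{coro-simple} every larger block size is possible.

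\section{The Green matrix of the extensions}

Now let $A=\HH$ be a Jacobi matrix with $L\times L$ entries and arbitrary deficiency indices. We recall the Weyl limit disc from \cite[Section 6]{SB}. Let $\psi^{{\rm D},z}$ and $\psi^{{\rm A},z}$ be the matrix solutions of $(H-z)\psi^{{\rm D},z}=0$ and $(H-z)\psi^{{\rm A},z}=-\pi_1$ whose first entries are $\one$ and $0$, respectively. For non-real $z$ the radius is
$$
R^z\;=\;\lim_{N\to\infty}\bigl(2\,\Im m(z)\,B_N\bigr)^{-1}\;,\qquad B_N\;=\;\sum_{n=1}^N(\psi^{{\rm D},z}_n)^*\psi^{{\rm D},z}_n\;.
$$
For $y=\Im m(z)>0$, the limit disc $\overline{\WM^z}$ consists of the $L\times L$ matrices $G$ with
\begin{equation}\label{eq-disc}
2y\,\|(\psi^{{\rm D},z}G-\psi^{{\rm A},z})v\|^2\;\leq\;v^*\imath(G^*-G)v\qquad\mbox{for all }v\in\CC^L\;.
\end{equation}
The limit surface $\partial_{\rm max}\WM^z$ is the subset where equality holds for all $v$. By \cite[Proposition 13]{SB} there is a center $S^z$ such that
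$$
\overline{\WM^z}\;=\;\bigl\{S^z+(R^z)^{\frac12}W(-R^{\overline z})^{\frac12}\;\big|\;\|W\|\leq1\bigr\}\;.
$$

The number $v^*B_N^{-1}v$ is the maximum of $2\,\Re e(v^*a)-a^*B_Na$ over $a\in\CC^L$. The matrices $B_N\geq\one$ increase, and $N_z$ consists of the square integrable vectors $\psi^{{\rm D},z}a$. So these maxima converge to the maximum of $2\,\Re e\langle\pi_1v|\varphi\rangle-\|\varphi\|^2$ over $\varphi\in N_z$. This means that $\pi_1^*\Pi^z\pi_1=2\,\Im m(z)R^z$. As $\pi_1^*$ is injective on $N_z$ and $N_{\overline z}$, Proposition~\ref{prop-def} and the polar decomposition now give isometries $\Omega^z_+:N_+\to\CC^L$ onto $\Ran R^z$ and $\Omega^z_-:N_-\to\CC^L$ onto $\Ran R^{\overline z}$ with
\begin{equation}\label{eq-Omega}
\begin{aligned}
(1-|\lambda|^2)^{\frac12}\,\pi_1^*\gamma_+(\lambda)\,(\one-\Theta^*\Theta)^{-\frac12}&\;=\;(2yR^z)^{\frac12}\,\Omega^z_+\;,\\
(1-|\lambda|^2)^{\frac12}\,\pi_1^*\gamma_-(\overline\lambda)\,(\one-\Theta\Theta^*)^{-\frac12}&\;=\;(-2yR^{\overline z})^{\frac12}\,\Omega^z_-\;.
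\end{aligned}
\end{equation}

For a contraction $V:N_-\to N_+$, put
$$
U_V\;=\;C^*+V\Pi_-\;,\qquad\HH_V\;=\;-\imath\,(\one+U_V)(\one-U_V)^{-1}\;.
$$
The inverse exists because a fixed vector of the contraction $U_V$ is orthogonal to $\Ran(\one-U_V)\supset\Dd(\HH)$. The operator $\HH_V$ is the restriction of $\HH^*$ to $\Dd(\HH)+(\one-V)N_-$. Its resolvent set contains the upper half-plane, and we set $G^z_V=\pi_1^*(\HH_V-z)^{-1}\pi_1$. The isometries $V$ give the maximal symmetric extensions with this property. They exist if and only if $n_-\leq n_+$. (In the arXiv version of \cite{SB} this inequality is stated in the opposite direction, and the parameter there is the adjoint of ours.) The M\"obius transformation ${\rm M}_\Theta$ is defined in the appendix.

\begin{theo}\label{theo-green}
Let $\HH$ be a Jacobi matrix with $L\times L$ entries and let $\Im m(z)>0$.

\noindent{\rm (i)} For every contraction $V:N_-\to N_+$,
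$$
G^z_V\;=\;S^z+(R^z)^{\frac12}\,W^z_V\,(-R^{\overline z})^{\frac12}\;,\qquad
W^z_V\;=\;\imath\,\frac{\overline z-\imath}{z+\imath}\;\Omega^z_+\,{\rm M}_{\Theta(\lambda)}(V)\,(\Omega^z_-)^*\;.
$$
The map $V\mapsto G^z_V$ is a bijection onto $\overline{\WM^z}$, and $G^z_V\in\partial_{\rm max}\WM^z$ if and only if $V$ is isometric.

\noindent{\rm (ii)} The holomorphic contraction-valued function $\Theta$ satisfies $\Theta(0)=0$, the rank condition \eqref{eq-rank}, and
\begin{equation}\label{eq-dense}
\lim_{r\uparrow1}\;\frac{\|\eta\|^2-\|\Theta(r)\eta\|^2}{1-r^2}\;=\;\infty\qquad\mbox{for all }\eta\neq0\;.
\end{equation}

\noindent{\rm (iii)} Conversely, let $0\leq n_\pm<L$. Let $\Theta$ be any holomorphic function on the unit disc whose values are contractions $\CC^{n_+}\to\CC^{n_-}$ and which has the three properties in {\rm (ii)}. Then there is a Jacobi matrix with $L\times L$ entries and indices $n_\pm$ for which {\rm (i)} holds with this $\Theta$, in suitable orthonormal bases of $N_\pm$.
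\end{theo}

Item (i) puts the known resolvent formulas \cite{Str,SB,Zag} into a form adapted to the disc. The new content is the exact description of the possible $\Theta$ in (ii) and (iii).

\vspace{.2cm}

\pf (i) One has $(\HH_V-z)^{-1}=-(z+\imath)^{-1}(\one-U_V)(\one-\lambda U_V)^{-1}$. The second resolvent identity for $U_V$ and $C^*$ gives
\begin{equation}\label{eq-aux}
\Pi_-(\one-\lambda U_V)^{-1}\;=\;(\one-\Theta V)^{-1}\gamma_-(\overline\lambda)^*\;,
\end{equation}
and then, with $\HH_0$ the extension belonging to $V=0$,
$$
(\HH_V-z)^{-1}\;=\;(\HH_0-z)^{-1}+\frac{2\imath}{(z+\imath)^2}\;\gamma_+(\lambda)\,V(\one-\Theta V)^{-1}\,\gamma_-(\overline\lambda)^*\;.
$$
Insert the identity
$$
V(\one-\Theta V)^{-1}\;=\;(\one-\Theta^*\Theta)^{-1}\Theta^*+(\one-\Theta^*\Theta)^{-\frac12}\,{\rm M}_\Theta(V)\,(\one-\Theta\Theta^*)^{-\frac12}\;,
$$
and use \eqref{eq-Omega} and $1-|\lambda|^2=4y/|z+\imath|^2$. This yields the stated formula with some matrix $S'$, independent of $V$, in place of $S^z$. As ${\rm M}_\Theta$ permutes the contractions, $V\mapsto G^z_V$ is a bijection onto the translate $\overline{\WM^z}+S'-S^z$.

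Next, $\phi=(\HH_V-z)^{-1}\pi_1v$ equals $(\psi^{{\rm D},z}G^z_V-\psi^{{\rm A},z})v$. It also equals $(\one-U_V)h$, where $h=-(z+\imath)^{-1}(\one-\lambda U_V)^{-1}\pi_1v$. Taking the imaginary part of $\langle\phi|(\HH_V-z)\phi\rangle=v^*(G^z_V)^*v$ gives
$$
v^*\imath\bigl((G^z_V)^*-G^z_V\bigr)v-2y\|\phi\|^2\;=\;2\bigl(\|\Pi_-h\|^2-\|V\Pi_-h\|^2\bigr)\;\geq\;0\;.
$$
Thus $G^z_V\in\overline{\WM^z}$. A non-empty bounded set contains no non-trivial translate of itself, so $S'=S^z$. By \eqref{eq-aux} and \eqref{eq-Omega}, $\Pi_-h$ runs through all of $N_-$ as $v$ varies. Hence equality holds in \eqref{eq-disc} for all $v$ exactly when $V$ is isometric.

(ii) The rank condition follows from Propositions~\ref{prop-mult}(iii) and \ref{prop-dil}(i). By Proposition~\ref{prop-def}(ii), the quotient in \eqref{eq-dense} is $\|\gamma_+(r)\eta\|^2$. If it were bounded along a sequence $r\uparrow1$, a weak limit $h$ of the vectors $\gamma_+(r)\eta$ would satisfy $(\one-C^*)h=\eta$. Then $h\neq0$ would be orthogonal to the dense set $(\one-C)N_+^\perp$, which is impossible.

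(iii) If $n_+=n_-=0$, any bounded Jacobi matrix will do. Otherwise, the model theorem in the appendix provides a completely non-unitary partial isometry $C$ with characteristic function $\Theta$. Put $N_+=\Ker C$ and suppose that $h\perp(\one-C)N_+^\perp$. Then $\eta=(\one-C^*)h$ lies in $N_+$, and
$$
\|\gamma_+(r)\eta\|\;=\;\|h-(1-r)C^*(\one-rC^*)^{-1}h\|\;\leq\;2\,\|h\|\;.
$$
The identity in Proposition~\ref{prop-def}(ii) holds for any partial isometry, by the same computation. So \eqref{eq-dense} forces $\eta=0$. Then $C^*h=h$, and $h=0$ because $C$ is completely non-unitary. Therefore $C$ is the Cayley transform of a simple, closed, densely defined symmetric operator with indices $n_\pm$. This operator is not self-adjoint, so its space is infinite-dimensional. By \eqref{eq-rank} and Theorem~\ref{theo-class}, it is unitarily equivalent to a Jacobi matrix with $L\times L$ entries. \eop

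Dyukarev's theorem that all pairs $n_\pm<L$ occur is recovered by taking for $\Theta(\lambda)$ the product of $\lambda\exp\bigl(\frac{\lambda+1}{\lambda-1}\bigr)$ with a constant partial isometry of maximal rank.

\section*{Appendix: reminder on the results quoted}

\noindent{\bf M\"obius transformations.} For a matrix $\Theta:N_+\to N_-$ with $\|\Theta\|<1$, the map
$$
{\rm M}_\Theta(V)\;=\;(\one-\Theta^*\Theta)^{-\frac12}(V-\Theta^*)(\one-\Theta V)^{-1}(\one-\Theta\Theta^*)^{\frac12}
$$
is a bijection of the set of contractions $N_-\to N_+$ which preserves isometries. Its inverse is ${\rm M}_{-\Theta}$.

\vspace{.2cm}

\noindent{\bf The model theorem} \cite[Chapter VI]{SF}. Every holomorphic function $\Theta$ on the unit disc with values in the contractions $\CC^{n_+}\to\CC^{n_-}$ and with $\Theta(0)=0$ is, up to constant unitary factors, the characteristic function of a completely non-unitary partial isometry $C$ with $\dim\Ker C=n_+$ and $\dim\Ker C^*=n_-$.

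\vspace{.2cm}

\noindent{\bf Poltoratski's theorem} \cite{Pol}. Let $\tau$ be a finite positive measure on $S^1$ and $h\in L^1(\tau)$. Then the quotient of $\int(1-\lambda\overline w)^{-1}h(w)\,d\tau(w)$ by $\int(1-\lambda\overline w)^{-1}d\tau(w)$ has the non-tangential limit $h$ almost everywhere with respect to the singular part of $\tau$.

\vspace{.2cm}

\noindent{\bf The minimax theorem} \cite{Fan}. Let $\Phi(\omega,\chi)$ be a real function on the product of a compact convex set and a convex set. If $\Phi$ is affine in each variable and continuous in $\omega$, then $\min_\omega\sup_\chi\Phi=\sup_\chi\min_\omega\Phi$.

\end{document}
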